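\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cjr}[thm]{Conjecture}
\newtheorem{crly}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\Lf}{\mathcal{L}_7}
\newcommand{\Of}{\mathcal{O}_5}
\newcommand{\Pt}{\mathcal{P}_{10}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GF}{\mathrm{GF}(2)}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Packing odd circuits in binary matroids: connectivity and the Cycling Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a binary matroid $M$ with non-negative integer weights and a set $\Sigma$ of elements. A circuit is \emph{odd} if it meets $\Sigma$ an odd number of times. Let $\nu$ be the largest size of a packing of odd circuits, and let $\tau$ be the least weight of a set meeting all of them. The pair $(M,\Sigma)$ is \emph{cycling} if $\nu=\tau$ whenever every cocycle has even weight. Seymour's Cycling Conjecture predicts that this property has four excluded minors.

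We prove that if the conjecture fails, then it fails for an internally $4$-connected matroid with no triad. We confirm it for regular matroids, and more generally whenever every internally $4$-connected minor is regular, the Fano matroid, or its dual. In particular, an Eulerian binary clutter that avoids five explicit minors packs. This is the integral form of a theorem of Cornu\'ejols and Guenin. The full conjecture remains open.
\end{abstract}

\maketitle

\section{The main result}

A \emph{signed matroid} is a pair $(M,\Sigma)$, where $M$ is a binary matroid on a set $E$ and $\Sigma\subseteq E$. We fix a representation of $M$, which assigns to each element $e$ a vector $v(e)$ over $\GF$. For $X\subseteq E$, write $v(X)$ for the sum of its vectors, $\langle X\rangle$ for their span, and $\sigma(X)\in\GF$ for the parity of $|X\cap\Sigma|$. The set $X$ is \emph{odd} or \emph{even} according to $\sigma(X)$, and it is a \emph{cycle} if $v(X)=0$. A \emph{cocycle} is a set $\{e:\phi(v(e))=1\}$, where $\phi$ is a linear functional. A \emph{signature} is the symmetric difference of $\Sigma$ and a cocycle. Triangles and triads are circuits and cocircuits of size three.

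Replacing $\Sigma$ by a signature is called \emph{resigning}. It does not change the odd cycles, and we identify signed matroids that differ by it. A \emph{minor} is obtained by deleting a set $J$, resigning so that all elements of an independent set $I$ are even, and contracting $I$.

Take weights $w\in\mathbb{Z}_+^E$. Let $\tau(w)$ be the least weight of a signature. Let $\nu(w)$ be the largest number of odd cycles, repetitions allowed, that use each element $e$ at most $w(e)$ times. Signatures meet odd cycles with odd parity, so $\nu(w)\le\tau(w)$. We call $w$ \emph{Eulerian} if every cocycle has even weight, or equivalently, if all signatures have weights of the same parity. The signed matroid is \emph{cycling} if $\nu(w)=\tau(w)$ for every Eulerian $w$.

Four signed matroids that are not cycling play a special role:
\begin{itemize}
\item $\Lf$ is the Fano matroid $F_7$ with all elements odd,
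\item $\Of$ is the cycle matroid of $K_5$ with all elements odd,
\item $b(\Of)$ has as odd cycles the complements of the cuts of $K_5$,
\item $\Pt$ has as odd cycles the $T$-joins of the Petersen graph, where $T$ consists of all ten vertices.
\end{itemize}
A matroid is \emph{internally $4$-connected} if it is $3$-connected and has no $3$-separation with at least four elements on each side. Here are the two results of the paper.

\begin{thm}\label{main}
Let $(M,\Sigma)$ be a signed matroid such that every internally $4$-connected minor of $M$ is regular or is one of $F_7,F_7^*$. Then $(M,\Sigma)$ is cycling if and only if it has none of $\Lf,\Of,b(\Of)$ as a minor.
\end{thm}

\begin{thm}\label{conn}
Suppose that some signed matroid is not cycling and has none of $\Lf,\Of,b(\Of),\Pt$ as a minor. Then there is such a signed matroid that is internally $4$-connected and has no triad.
\end{thm}

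\noindent The parity condition on the weights is needed even for graphs: $K_4$, with all edges odd and of weight one, has $\tau=2$ and $\nu=1$.

\subsection{Special cases}

The first consequence concerns multicommodity flows, where $\Sigma$ is the set of demands.

\begin{crly}\label{regular}
Let $M$ be regular, and suppose that $(M,\Sigma)$ has no $\Of$ or $b(\Of)$ minor. Let $w$ be Eulerian, with $w(D\cap\Sigma)\le w(D-\Sigma)$ for every cocycle $D$. Then there are $w(\Sigma)$ circuits, each with exactly one element of $\Sigma$, that use every element $e$ at most $w(e)$ times.
\end{crly}
\begin{proof}
The condition on cocycles says that $\tau(w)=w(\Sigma)$. Theorem~\ref{main} gives a packing of $w(\Sigma)$ odd circuits, and by counting, each has just one element of $\Sigma$.
\end{proof}

Zhou~\cite{Zhou} proved that an internally $4$-connected non-regular binary matroid other than $F_7,F_7^*$ has one of five matroids as a minor. They have ten or eleven elements, and in his notation they are $N_{10}$, $\widetilde{K}_5$, $\widetilde{K}_5^*$, $T_{12}\backslash e$ and $T_{12}/e$. Hence,

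\begin{crly}
If $M$ has none of these five minors and $(M,\Sigma)$ has none of $\Lf,\Of,b(\Of)$ as a minor, then $(M,\Sigma)$ is cycling.
\end{crly}

Next we give a sufficient condition in terms of signed minors alone. Let $Q_6^+$ (resp.\ $b(Q_6)^+$) be $F_7^*$ (resp.\ $F_7$) with exactly one odd element.

\begin{crly}\label{five}
A signed matroid with none of $\Lf,\Of,b(\Of),Q_6^+,b(Q_6)^+$ as a minor is cycling.
\end{crly}
\begin{proof}
Components without an odd cycle affect neither $\nu$ nor $\tau$, so we delete them. A $3$-connected binary matroid with no $F_7^*$ minor is regular or is $F_7$~\cite{Seymour80}. By theorem~\ref{main} it therefore suffices to prove the following: if $M$ is connected, has an odd cycle, and has an $F_7^*$ minor, then $(M,\Sigma)$ has a $Q_6^+$ or a $b(Q_6)^+$ minor.

Choose a minimal $S\subseteq E$ such that $M|S$ has an $F_7^*$ minor. Then $M|S$ is connected, and $F_7^*$ is obtained from it by contracting an independent set. If $S$ contains an odd cycle, then so does this copy of $F_7^*$. The cocycles of $F_7^*$ form the perfect Hamming code, so the copy has a signature of size one and is $Q_6^+$.

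Otherwise, enlarge $S$ to a maximal set that contains no odd cycle and for which $M|S$ is connected. As $M$ is connected and $S\ne E$, some circuit $R$ of $M/S$ is not a circuit of $M$. Then $M':=M|(S\cup R)$ is connected, so it has an odd cycle. Every cycle of $M'$ contains $R$ or avoids it. Hence the odd cycles of $M'$ are those containing $R$, and $\{e\}$ is a signature of $M'$ for any $e\in R$. Every element of a connected non-regular binary matroid lies in an $F_7$ or $F_7^*$ minor~\cite{Seymour77}. Such a minor of $M'$ through $e$ is $b(Q_6)^+$ or $Q_6^+$.
\end{proof}

\subsection{Cycling and idealness}

The odd circuits of a signed matroid form a binary clutter, and every binary clutter arises in this way. Its minimal covers are the minimal signatures, and the two notions of minor agree; see~\cite{CG,Schrijver}. The conjecture below is usually stated for \emph{Eulerian clutters}, those whose minimal covers all have the same parity.\footnote{The two forms are equivalent. Replacing an element by parallel copies creates no new simple minor. Moreover, if every element is in an odd circuit, then every signature is the symmetric difference of an odd number of minimal ones. This holds because the cocircuits through a fixed element span the cocycle space of a connected binary matroid, here the matroid of which the clutter is a port.}

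\begin{cjr}[Cycling Conjecture; Seymour~\cite{Seymour81}, see also~\cite{Schrijver}]
A signed matroid with none of $\Lf,\Of,b(\Of),\Pt$ as a minor is cycling.
\end{cjr}

It is known for $T$-cuts (Seymour~\cite{Seymour81b}), for odd circuits of graphs (Geelen and Guenin~\cite{GG}), and for odd $T$-joins with at most two terminals (Abdi and Guenin~\cite{AG}). It is also known for some families of $T$-joins, such as those with $|T|\le 8$~\cite{CL}. Each of these classes is defined by a graph. Theorem~\ref{main} extends the first two results, and uses both.

A \emph{fractional cover} is a vector $z\in\mathbb{R}_+^E$ with $z(C)\ge1$ for every odd cycle $C$. The signed matroid is \emph{ideal} if, for every $w\in\mathbb{R}_+^E$, no fractional cover has weight less than $\tau(w)$. Idealness is closed under minors. Since $2w$ is Eulerian for integral $w$, a cycling signed matroid is ideal and has half-integral optimal packings. In particular, the clutters above satisfy Seymour's Dyadic Conjecture, which is open for binary clutters in general~\cite{AGT}. None of $\Lf,\Of,b(\Of)$ is ideal, which gives the ``only if'' part of theorem~\ref{main}. Seymour's Flowing Conjecture says that they are the only minimally non-ideal signed matroids.

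The closest earlier work is that of Cornu\'ejols and Guenin~\cite{CG}. They proved that minimally non-ideal signed matroids are internally $4$-connected, and that the five minors in corollary~\ref{five} suffice for idealness. Theorem~\ref{conn} and corollary~\ref{five} are the integral counterparts of these results. Abdi and Guenin~\cite{AGtriangle,AGfano} made further progress on the Flowing Conjecture. These papers rest on Lehman's description of minimally non-ideal clutters. That description says nothing about an obstruction to cycling that is ideal, as $\Pt$ is, and such obstructions are what we must handle. The idea of replacing one side of a $3$-separation by a weighted triangle goes back to Seymour~\cite{Seymour81}.

We stress that we do not settle the Cycling Conjecture, which implies the four-colour theorem. Theorem~\ref{main} does not cover $T$-joins in general, and it neither contains nor is contained in the theorem of~\cite{AG}.

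\section{Organization of the proof}

\subsection{Splits, gadgets and parts}

A \emph{split} of $(M,\Sigma)$ is a partition $(A,B)$ of $E$ for which
\[U:=\langle A\rangle\cap\langle B\rangle\]
has dimension at most two. Note that $\dim U=r(A)+r(B)-r(M)$. The following definitions and results apply equally with $A$ and $B$ interchanged.

A \emph{point} is an element $x=(u,p)$ of $U\times\GF$, and $u$ is its \emph{vector}. Put $\omega:=(0,1)$. A \emph{link} of $B$ is a set $X\subseteq B$ with $v(X)\in U$, and its \emph{type} is the point $(v(X),\sigma(X))$. Thus the links of type $\omega$ are the odd cycles in $B$. An inclusion-wise minimal non-empty link is \emph{primitive}. Every link is a disjoint union of primitive ones.

A \emph{gadget} is a set $\Gamma$ of points whose vectors are non-zero and distinct, so $|\Gamma|\le3$. We write $A+\Gamma$ for the signed matroid obtained from the restriction to $A$ by adding, for each $(u,p)\in\Gamma$, an element with vector $u$ and parity $p$.

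We say that $B$ \emph{supplies} $\Gamma$ if there is a set $I\subseteq B$ such that
\begin{enumerate}[\;\;(S1)]
\item $I$ contains no non-empty link, and
\item for each $x\in\Gamma$, some link of $B$ of type $x$ has exactly one element outside~$I$.
\end{enumerate}
The gadget $\Gamma$ is \emph{admissible for $B$} if $B$ supplies each of its subsets with at most two points. In that case $A+\Gamma$ is called a \emph{part} of the split. Likewise, $B+\Gamma$ is a part if $\Gamma$ is admissible for $A$.

\begin{prp}\label{parts}
Let $(A,B)$ be a split of $(M,\Sigma)$ and let $\Gamma$ be a gadget.
\begin{enumerate}[\;\;(1)]
\item If $B$ supplies $\Gamma$, then $A+\Gamma$ is a minor of $(M,\Sigma)$.
\item If $\Gamma$ is admissible for $B$, then every simple minor of $A+\Gamma$ is a minor of $(M,\Sigma)$ or has $\Gamma$ as a triangle.
\end{enumerate}
\end{prp}
\begin{proof}
{\bf (1)} By (S1), $I$ is independent and $\langle I\rangle\cap\langle A\rangle=\{0\}$. So we can resign, leaving $A$ unchanged, to make all of $I$ even. After contracting $I$, the element given by (S2) for $x$ has the vector and the parity of $x$. Delete the other elements of $B$.

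{\bf (2)} By (1) we may assume that $|\Gamma|=3$ and that no point of $\Gamma$ is deleted. Contracting one point would make the other two dependent, and contracting two would make the third a loop. As the minor is simple and the contracted set is independent, all three points remain, and they form a triangle.
\end{proof}

The core of the paper is the next result.

\begin{prp}\label{glue}
Let $(A,B)$ be a split of an ideal signed matroid $(M,\Sigma)$. If every ideal part of the split is cycling, then $(M,\Sigma)$ is cycling.
\end{prp}

We also need the basic cases.

\begin{prp}\label{basic}
Suppose that $M$ is graphic, cographic, or one of $F_7,F_7^*,R_{10}$. If $(M,\Sigma)$ has none of $\Lf,\Of,b(\Of)$ as a minor, then it is cycling.
\end{prp}

\subsection{Extremal counterexample}

Fix a minor-closed class $\cM$ of binary matroids, and let $\cZ$ be either $\emptyset$ or $\{\Pt\}$. A \emph{counterexample} is a signed matroid $(M,\Sigma)$ with $M\in\cM$ that is not cycling and has no minor in $\{\Lf,\Of,b(\Of)\}\cup\cZ$. It is \emph{extremal} if
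\begin{enumerate}[\;\;(M1)]
\item $|E|$ is as small as possible, and
\item subject to this, $r(M)$ is as small as possible.
\end{enumerate}

\begin{prp}\label{extremal}
An extremal counterexample is internally $4$-connected. If $\cM$ is the class of all binary matroids, then it has no triad.
\end{prp}
\begin{proof}
Let $(M,\Sigma)$ be extremal. If it is not ideal, then by (M1) it is minimally non-ideal. In that case it is internally $4$-connected by the theorem of Cornu\'ejols and Guenin~\cite{CG}, and it has no triad by lemma~\ref{mni}(2) below. So assume that it is ideal.

Observe that an ideal part of a split has none of $\Lf,\Of,b(\Of)$ as a minor. Nor does it have a minor in $\cZ$. This follows from proposition~\ref{parts}(2), because every non-empty cycle of $\Pt$ has at least five elements.

Suppose that $M$ is not internally $4$-connected. Then there is a split $(A,B)$ of one of three kinds:
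\begin{itemize}
\item $\dim U=0$ and $|A|,|B|\ge1$,
\item $\dim U=1$ and $|A|,|B|\ge2$,
\item $\dim U=2$, $|A|,|B|\ge4$, and $M$ is $3$-connected.
\end{itemize}
In each case every part has fewer elements than $M$. Moreover, its matroid is a minor of $M$. When the gadget has at most two points, this is proposition~\ref{parts}(1). When it has three, the matroid is a summand in the expression of the $3$-connected matroid $M$ as a $3$-sum, and such summands are minors~\cite{Seymour80}; see also~\cite[\S9.3]{Oxley}. By (M1) every ideal part is cycling, and proposition~\ref{glue} gives a contradiction.

Finally, let $\cM$ be the class of all binary matroids and suppose that $B$ is a triad. Then $A:=E-B$ is a hyperplane and $(A,B)$ is a split. A part $A+\Gamma$ has at most $|E|$ elements and smaller rank than $M$. A part $B+\Gamma$ has at most six elements, so it is graphic. By extremality and proposition~\ref{basic}, every ideal part is cycling. This again contradicts proposition~\ref{glue}.
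\end{proof}

\begin{proof}[Proof of theorems~\ref{main} and~\ref{conn}]
For theorem~\ref{conn}, let $\cM$ be the class of all binary matroids and let $\cZ=\{\Pt\}$. For theorem~\ref{main}, let $\cM$ be the class described in its statement and let $\cZ=\emptyset$. An internally $4$-connected regular matroid is graphic, cographic or $R_{10}$~\cite{Seymour80}. So by propositions~\ref{extremal} and~\ref{basic}, there is no counterexample.
\end{proof}

\subsection{Outline of the proof}

To prove proposition~\ref{glue}, we replace $B$ by a weighted gadget that has the same effect on signatures, and pack the resulting part. The packing selects some links of $A$. We then replace $A$ by a gadget recording these links, and pack again.

The difficulty is that a gadget with three points need not be a minor of the side it replaces, so it might destroy idealness. For the first gadget we rule this out by constructing a fractional cover. For the second we choose the links extremally and reduce to the first.

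Section~\ref{sec-mni} collects facts on minimally non-ideal signed matroids. Section~\ref{sec-gadget} treats the first gadget. Proposition~\ref{glue} is proved in \S\ref{sec-glue}, and proposition~\ref{basic} in \S\ref{sec-basic}.

\section{Preliminaries for minimally non-ideal signed matroids}\label{sec-mni}

Degenerate projective planes are not binary, so Lehman's theorem takes the following form; see also~\cite{Cornuejols}.

\begin{thm}[Lehman~\cite{Lehman}, Bridges and Ryser~\cite{BR}]\label{lehman}
Let $K$ be a minimally non-ideal signed matroid with $n$ elements. Then $K$ has exactly $n$ odd circuits $C_1,\dots,C_n$ of the minimum size $r$, and exactly $n$ signatures $S_1,\dots,S_n$ of the minimum size $s$. Each element lies in exactly $r$ of the $C_i$, and $d:=rs-n\ge1$. For a suitable order, the matrices $P$ and $Q$ whose rows are the incidence vectors of the $C_i$ and the $S_i$ satisfy
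\[PQ^\top=Q^\top P=\mathbf{J}+d\,\mathbf{I},\]
where $\mathbf{J}$ is the all-ones matrix and $\mathbf{I}$ is the identity. In particular, $P$ and $Q$ are non-singular.
\end{thm}

\begin{lma}\label{mni}
In the setting of theorem~\ref{lehman},
\begin{enumerate}[\;\;(1)]
\item $d$ is even and $r,s\ge d+1\ge3$,
\item every even cycle and every cocycle has even size,
\item $K$ is simple,
\item if $K$ has a triangle $\Gamma$, then $\Gamma$ is odd and $r=3$; each element of $\Gamma$ lies in exactly two other triangles, and each of these meets $\Gamma$ only in that element.
\end{enumerate}
\end{lma}
\begin{proof}
{\bf (1)} The size $|C_i\cap S_i|=d+1$ is odd.

{\bf (2)} Let $z$ be the incidence vector of an even cycle $Z$. All entries of $Qz$ are even, and $P^\top Qz=|Z|\mathbf 1+dz$. Thus $|Z|$ is even. For a cocycle, interchange $P$ and $Q$.

{\bf (3)} By (1) there is no odd circuit of size one or two, and by (2) there is no even loop. An even circuit of size two would give two equal columns of $Q$.

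{\bf (4)} By (2) every triangle is odd. So $r=3$, and the triangles are exactly $C_1,\dots,C_n$. Two triangles of a simple binary matroid share at most one element.
\end{proof}

\section{The gadget of a weighted side}\label{sec-gadget}

Throughout this section, $(A,B)$ is a split of $(M,\Sigma)$.

\subsection{Cut functions}

Let $U^*$ be the space of linear functionals on $U$. For $\psi\in U^*$ and a point $(u,p)$, put
\[\chi_\psi(u,p):=p+\psi(u)\in\GF.\]
When these values are added to one another or to weights, we read them as the integers $0$ and $1$. A \emph{$\psi$-signature of $B$} is a set
\[\{e\in B:\sigma(e)+\phi(v(e))=1\},\]
where $\phi$ is a functional on $\langle B\rangle$ extending $\psi$. Functionals on $\langle A\rangle$ and $\langle B\rangle$ that agree on $U$ have a common extension. Hence,

\begin{rem}\label{signatures}
The following hold:
\begin{enumerate}[\;\;(1)]
\item A link of type $x$ meets a $\psi$-signature of the same side with parity $\chi_\psi(x)$.
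\item The signatures of $(M,\Sigma)$ are the unions of a $\psi$-signature of $A$ and a $\psi$-signature of $B$, over all $\psi\in U^*$.
\item The signatures of $A+\Gamma$ are the unions of a $\psi$-signature of $A$ and the set $\{x\in\Gamma:\chi_\psi(x)=1\}$, over all $\psi\in U^*$.
\end{enumerate}
\end{rem}

Given non-negative weights $w$ on $B$, the \emph{cut function} $c(\psi)$ is the least weight of a $\psi$-signature of $B$.

\begin{lma}\label{expand}
There are a unique gadget $\Gamma$, numbers $\mu_x>0$ for $x\in\Gamma$, and a real number $\lambda$ such that
\begin{equation}\label{fourier}
c(\psi)=\lambda+\sum_{x\in\Gamma}\mu_x\chi_\psi(x)\qquad\text{for all }\psi\in U^*.
\end{equation}
Here $\mu_x$ is the average of $c$ over $\{\psi:\chi_\psi(x)=1\}$ minus its average over $\{\psi:\chi_\psi(x)=0\}$. If $w$ is the restriction of an Eulerian weighting of $(M,\Sigma)$, then $\lambda$ and all $\mu_x$ are integers.
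\end{lma}
\begin{proof}
The constant $1$ and the functions $\psi\mapsto\chi_\psi(u,0)$, for $u\ne0$, form a basis of the real functions on $U^*$. By orthogonality of characters, the coefficient of $\chi_\psi(u,0)$ in $c$ is the stated difference of averages. Discard the terms with coefficient zero. Make the negative coefficients positive using $\chi_\psi(u,0)=1-\chi_\psi(u,1)$.

Integrality is clear if $\dim U\le1$. If $\dim U=2$, choose a minimum $\psi$-signature for each of the four $\psi$. The four functionals sum to zero on $U$, so the symmetric difference of these signatures is a cocycle of $M$. Hence $\sum_\psi c(\psi)$ is even. Thus each $\mu_x$ is an integer, and so is $\lambda$.
\end{proof}

We call $\Gamma$ the \emph{gadget of $(B,w)$}. The constant $\lambda$ is only an offset, and its sign will play no role.

\subsection{Admissibility}

\begin{lma}\label{pair}
Let $X,Y$ be primitive links of $B$ whose types $x,y$ have non-zero vectors. Then $B$ supplies $\{x\}$. If the two vectors are distinct and $X\cup Y$ contains no odd cycle, then $B$ supplies $\{x,y\}$.
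\end{lma}
\begin{proof}
For the first statement, let $I$ consist of all but one element of $X$.

For the second, let $N$ be the binary matroid on $X\cup Y$ represented by the vectors $v(e)$ modulo $U$. Its cycles are the links in $X\cup Y$, and its circuits are the primitive ones. Their types form a subspace that contains $x$ and $y$ but not $\omega$. So this subspace is $\{0,x,y,x+y\}$.

Partition $Y-X$ into circuits of $N/X$, and extend each to a link by adding a subset of $X$. The symmetric difference of $Y$ and these links is a link inside $X$, so it is $\emptyset$ or $X$. Since $y\notin\{0,x\}$, one of the links has type $y$ or $x+y$. Taking its symmetric difference with $X$ if necessary, we obtain a link $Y'$ of type $y$ such that $R:=Y'-X$ is a circuit of $N/X$ contained in $Y$.

The only non-empty links in $X\cup R$ are $X$, $Y'$ and $X\sd Y'$. If $X\subseteq Y'$, then $R$ is a link of type $x+y$ inside $Y$, which is impossible as $Y$ is primitive. So we may choose $p\in X-Y'$ and $q\in R$. Then $I:=(X\cup R)-\{p,q\}$ satisfies (S1), and $X,Y'$ are the links required in (S2).
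\end{proof}

\begin{prp}\label{admissible}
The gadget $\Gamma$ of $(B,w)$ is admissible for $B$.
\end{prp}
\begin{proof}
For each $\psi$, fix a $\psi$-signature $S_\psi$ of $B$ of weight $c(\psi)$. Take $x=(u,p)\in\Gamma$, and let
\[\Psi_x:=\{\psi:\chi_\psi(x)=0\},\qquad T_x:=\bigcup_{\psi\in\Psi_x}S_\psi.\]
Note that $\Psi_x$ is half of $U^*$, so it has at most two members.

We claim that $u\in\langle B-T_x\rangle$. Otherwise some functional $\theta$ vanishes on $\langle B-T_x\rangle$ and has $\theta(u)=1$. Let $D:=\{e\in B:\theta(v(e))=1\}$, so that $D\subseteq T_x$. As $\psi$ ranges over $\Psi_x$, the sets $S_\psi\sd D$ give one $\psi'$-signature for each $\psi'\notin\Psi_x$. Every element of $D$ lies in at least one of the at most two sets $S_\psi$. Therefore
\[\sum_{\psi\notin\Psi_x}c(\psi)\le\sum_{\psi\in\Psi_x}w(S_\psi\sd D)\le\sum_{\psi\in\Psi_x}c(\psi),\]
contrary to $\mu_x>0$. This proves the claim.

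By remark~\ref{signatures}(1), the type $y$ of a link in $B-T_x$ has $\chi_\psi(y)=0$ for all $\psi\in\Psi_x$. This forces $y\in\{0,x\}$. So a minimal set $X_x\subseteq B-T_x$ with $v(X_x)=u$ is a primitive link of type $x$.

If $x,y\in\Gamma$ are distinct, their vectors are linearly independent, so some $\psi$ lies in $\Psi_x\cap\Psi_y$. Then $X_x\cup X_y$ avoids $S_\psi$, and hence contains no odd cycle. The result follows from lemma~\ref{pair}.
\end{proof}

\subsection{Idealness}

Suppose that a gadget $\{x_1,x_2,x_3\}$ is an odd triangle, that is, $x_1+x_2+x_3=\omega$. Then $x_1,x_2,x_3$ form a basis of $U\times\GF$. We may label $U^*=\{\psi_0,\psi_1,\psi_2,\psi_3\}$ so that, for $i,j\in\{1,2,3\}$,
\begin{equation}\label{dual}
\chi_{\psi_0}(x_j)=1,\qquad\text{and}\qquad\chi_{\psi_i}(x_j)=1\iff i=j.
\end{equation}

\begin{prp}\label{ideal}
Suppose that $(M,\Sigma)$ is ideal, and let $\Gamma$ be the gadget of $(B,w)$ for some non-negative $w$. Then $A+\Gamma$ is ideal.
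\end{prp}
\begin{proof}
Suppose otherwise, and let $K$ be a minimally non-ideal minor of $A+\Gamma$. It is simple by lemma~\ref{mni}, and it is not a minor of $(M,\Sigma)$. By propositions~\ref{admissible} and~\ref{parts}(2), $\Gamma=\{x_1,x_2,x_3\}$ is a triangle of $K$. By lemma~\ref{mni}(4) it is odd and $r=3$. Write $\mu_j$ for $\mu_{x_j}$, and use the labels in~\eqref{dual}.

The minor $K$ is obtained by contracting an independent set $I\subseteq A$ and deleting a set $J\subseteq A$. As $\Gamma$ remains a triangle, $\langle I\rangle\cap U=\{0\}$. So the same operations can be performed in $(M,\Sigma)$ without resigning any element of $B$. Call the resulting minor $K'$. Its ground set is $A'\cup B$, where $A':=E(K)-\Gamma$. We will show that $K'$ is not ideal, which is a contradiction.

\smallskip\noindent\emph{The weights.}
Let $C_1,\dots,C_n$ be the triangles of $K$, and fix $0<\varepsilon<\min_j\mu_j$. For each $j$, give the two triangles through $x_j$ other than $\Gamma$ the value $y_i=(\mu_j-\varepsilon)/2$. Give every other triangle the value $y_i=\varepsilon$. Put
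\[w'(e):=\sum_{i:\,e\in C_i}y_i\quad(e\in E(K)),\qquad Y:=\sum_iy_i.\]
Then $w'(x_j)=\mu_j$ and $w'(E(K))=3Y$.

No signature $S$ of $K$ meets every $C_i$ exactly once, because the only solution of $Pz=\mathbf 1$ is $\frac13\mathbf 1$. Hence $w'(S)=\sum_iy_i|S\cap C_i|>Y$. Now weight $K'$ by $w'$ on $A'$ and by $w$ on $B$. By remark~\ref{signatures} and~\eqref{fourier}, every signature of $K'$ has weight greater than $\lambda+Y$.

\smallskip\noindent\emph{The fractional cover.}
For $j=1,2,3$, let $S_j$ be a $\psi_j$-signature of $B$ of weight $c(\psi_j)=\lambda+\mu_j$. Define
\[z(e):=\tfrac13\quad(e\in A'),\qquad z(e):=\tfrac13\,|\{j:e\in S_j\}|\quad(e\in B).\]
The weight of $z$ is
\[\tfrac13w'(A')+\tfrac13(3\lambda+\mu_1+\mu_2+\mu_3)=\lambda+Y.\]

Let $C$ be an odd cycle of $K'$. Then $C\cap B$ is a link, and its type is $\sum_{j\in F}x_j$ for some $F\subseteq\{1,2,3\}$. By~\eqref{dual} and remark~\ref{signatures}(1), $C\cap B$ meets $S_j$ for each $j\in F$. Moreover, $(C\cap A')\cup\{x_j:j\in F\}$ is an odd cycle of $K$, so it has at least three elements. Therefore
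\[z(C)\ge\tfrac13|C\cap A'|+\tfrac13|F|\ge1.\]
Thus $z$ is a fractional cover of $K'$ that is lighter than every signature.
\end{proof}

\section{Gluing along a split}\label{sec-glue}

\subsection{Routings}

Let $(A,B)$ be a split, and let $w$ be non-negative integer weights on $A$. A \emph{routing} of $(A,w)$ is a list $\cR$ of non-empty links of $A$ in which each $e\in A$ occurs at most $w(e)$ times. Its \emph{cost} is the function
\[f_\cR(\psi):=\sum_{X\in\cR}\chi_\psi(\text{type of }X).\]
For integer-valued functions $f,g$ on $U^*$, we write $f\succeq g$ if $f(\psi)-g(\psi)$ is non-negative and even for every $\psi$.

\begin{lma}\label{route}
Suppose that $A+\Gamma$ is cycling. Let $w$ on $A$ and $\mu$ on $\Gamma$ form an Eulerian weighting, and let $k$ be the least weight of a signature. Then $(A,w)$ has a routing $\cR$ with
\[f_\cR(\psi)+\sum_{x\in\Gamma}\mu_x\chi_\psi(x)\ \succeq\ k.\]
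If $k>\sum_{x\in\Gamma}\mu_x$, then $\cR$ can be chosen to include an odd cycle.
\end{lma}
\begin{proof}
Take a packing of $k$ odd cycles, and let $Z$ be the set of elements whose unused weight is odd. The weighting is Eulerian and cycles meet cocycles evenly, so $Z$ meets every cocycle evenly and is a cycle. The weight of a signature and its usage by the packing both have the parity of $k$, so $Z$ is even. Together, the $k$ cycles and $Z$ use each element at most as often as its weight allows, and with the same parity as its weight.

Let $\cR$ consist of the non-empty intersections of these $k+1$ cycles with $A$. For each such cycle $C$,
\[\chi_\psi(\text{type of }C\cap A)+\sum_{x\in C\cap\Gamma}\chi_\psi(x)\equiv\sigma(C)\pmod 2.\]
Summing over the cycles gives the first statement. If $k>\sum_x\mu_x$, then one of the $k$ odd cycles avoids $\Gamma$.
\end{proof}

\subsection{The proof of proposition~\ref{glue}}

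Let $(M,\Sigma)$ be ideal, and let $(A,B)$ be a split all of whose ideal parts are cycling. Let $w$ be Eulerian and put $\tau:=\tau(w)$. We must pack $\tau$ odd cycles.

Let $c$ be the cut function of $(B,w)$. A routing $\cR$ of $(A,w)$ is \emph{good} if $f_\cR+c\succeq\tau$. Suppose that some links of a good routing are replaced by others that use no element more often, and that the new cost is $\succeq$ the old one. Then the routing stays good.

\begin{claim}
There is a good routing.
\end{claim}
\begin{cproof}
Take $\Gamma,\mu,\lambda$ from lemma~\ref{expand}; the numbers are integers. By propositions~\ref{admissible} and~\ref{ideal}, $A+\Gamma$ is an ideal part, so it is cycling. Weight it by $w$ and $\mu$. By remark~\ref{signatures} and~\eqref{fourier}, each of its signatures has weight $w(S)-\lambda$ for some signature $S$ of $(M,\Sigma)$, and the minimum is $\tau-\lambda$. In particular the weighting is Eulerian. Lemma~\ref{route} and~\eqref{fourier} now give a good routing.
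\end{cproof}

Choose a good routing $\cR$ in which the number $a$ of odd cycles is as large as possible. Call a link \emph{proper} if it is not a cycle. Breaking a link into disjoint links gives a cost that is $\succeq$ the old one, and even cycles cost nothing. So we may assume that $\cR$ consists of $a$ odd cycles and some primitive proper links.

\begin{claim}\label{balanced}
The union of two proper links of $\cR$ contains no odd cycle.
\end{claim}
\begin{cproof}
Let $X,Y\in\cR$ be proper, of types $x,y$, and suppose that $Z\subseteq X\cup Y$ is an odd cycle. Replace $X,Y$ by $Z$ and $X\sd Y\sd Z$, omitting the latter if it is empty. No element is used more often than before. The new types are $\omega$ and $x+y+\omega$. According as $\chi_\psi(x)+\chi_\psi(y)$ is $0$, $1$ or $2$, the new links cost $2$, $1$ or $2$ at $\psi$. We have found a good routing with more odd cycles, a contradiction.
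\end{cproof}

Let $\Delta$ be the set of types of the proper links of $\cR$, and let $\delta_x$ be the number of links of type $x\in\Delta$. Two links with the same vector and different parities have an odd cycle as their symmetric difference. So by claim~\ref{balanced}, $\Delta$ is a gadget. By claim~\ref{balanced} and lemma~\ref{pair}, it is admissible for $A$. Thus $B+\Delta$ is a part, and
\begin{equation}\label{cost}
f_\cR(\psi)=a+\sum_{x\in\Delta}\delta_x\chi_\psi(x).
\end{equation}

\begin{claim}\label{second}
$B+\Delta$ is ideal.
\end{claim}
\begin{cproof}
Suppose otherwise, and let $K$ be a minimally non-ideal minor of $B+\Delta$. By lemma~\ref{mni} and proposition~\ref{parts}(2), $\Delta=\{x_1,x_2,x_3\}$ is an odd triangle of $K$. Use the labels in~\eqref{dual}.

For $j=1,2,3$, pick $X_j\in\cR$ of type $x_j$. Let $w^\circ$ be the sum of the incidence vectors of $X_1,X_2,X_3$, and let $c^\circ$ be the cut function of $(A,w^\circ)$. The three links have total cost
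\[g(\psi):=\sum_{j=1}^3\chi_\psi(x_j),\]
which is $3$ at $\psi_0$ and $1$ elsewhere. By remark~\ref{signatures}(1), every $\psi$-signature of $A$ has odd $w^\circ$-weight, and $c^\circ\succeq g$.

Suppose first that $c^\circ(\psi_j)=1$ for $j=1,2,3$. The symmetric difference of a $\psi_1$-, a $\psi_2$- and a $\psi_3$-signature is a $\psi_0$-signature. So $c^\circ(\psi_0)\le3$, and hence $c^\circ=g$. Then $\Delta$ is the gadget of $(A,w^\circ)$, and $B+\Delta$ is ideal by proposition~\ref{ideal}, a contradiction. We may therefore assume that $c^\circ(\psi_1)\ge3$.

Put $\bar x:=x_1+\omega$. We show that $B$ supplies $\{\bar x\}$. By lemma~\ref{mni}(4), $K$ has an odd triangle $\{x_1,b,b'\}$ with $b,b'\in B$. Let $I\subseteq B$ be the independent set contracted to obtain $K$. Then $\{b,b'\}$, together with a subset of $I$, is a link of type $\bar x$. The set $I\cup\{b'\}$ contains no non-empty link, because $\Delta$ is a triangle of the simple matroid $K$ and so does not span $b'$ there. Thus (S1) and (S2) hold for $I\cup\{b'\}$.

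Consequently $A+\{\bar x\}$ is a part and, by proposition~\ref{parts}(1), a minor of $(M,\Sigma)$. So it is ideal, and hence cycling. Weight it by $w^\circ$ on $A$ and by $2$ on $\bar x$. We have $\chi_\psi(\bar x)=0$ for $\psi\in\{\psi_0,\psi_1\}$, and $\chi_\psi(\bar x)=1$ otherwise. Hence every signature has odd weight, at least $3$.

By lemma~\ref{route}, $(A,w^\circ)$ has a routing $\cR^\circ$ that includes an odd cycle and satisfies $f_{\cR^\circ}(\psi)+2\chi_\psi(\bar x)\succeq3$. So $f_{\cR^\circ}$ is odd everywhere and is at least $3$ at $\psi_0$. In other words, $f_{\cR^\circ}\succeq g$. Replacing $X_1,X_2,X_3$ by $\cR^\circ$ gives a good routing with more odd cycles, a contradiction.
\end{cproof}

By claim~\ref{second}, $B+\Delta$ is cycling. Weight it by $w$ on $B$ and by $\delta$ on $\Delta$. Two $\psi$-signatures of $B$ differ by a cocycle of $M$, so each has weight of the same parity as $c(\psi)$. Since $\cR$ is good, \eqref{cost} shows that every signature of $B+\Delta$ has weight at least $\tau-a$, and of the same parity as $\tau-a$. Hence the weighting is Eulerian, and there is a packing of at least $\tau-a$ odd cycles in $B+\Delta$.

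This packing uses each $x\in\Delta$ at most $\delta_x$ times. Assign to each use its own link of type $x$ from $\cR$. In each cycle of the packing, replace the points of $\Delta$ by the symmetric difference of the assigned links. The results are odd cycles of $(M,\Sigma)$. Together with the $a$ odd cycles of $\cR$, they form a packing of size at least $\tau$. This proves proposition~\ref{glue}.\qed

\section{The basic cases}\label{sec-basic}

\begin{lma}\label{three}
Let $(M,\Sigma)$ be ideal. If every odd circuit meets every minimal signature in at most three elements, then $(M,\Sigma)$ is cycling.
\end{lma}
\begin{proof}
Let $w$ be Eulerian. We use induction on $\tau:=\tau(w)$, and may assume that $\tau\ge1$. By idealness and linear programming duality, there is a fractional packing $y$ of odd circuits of value $\tau$. Choose $C$ with $y_C>0$, and let $w'$ be $w$ minus the incidence vector of $C$. Then $w'$ is non-negative and Eulerian.

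Let $S$ be a minimal signature. If $|C\cap S|=1$, then $w'(S)\ge\tau-1$. Otherwise $|C\cap S|=3$ and $w(S)\ge\tau+2y_C>\tau$. By parity $w(S)\ge\tau+2$, so again $w'(S)\ge\tau-1$. By induction $\nu(w')\ge\tau-1$, and adding $C$ completes the packing.
\end{proof}

\begin{proof}[Proof of proposition~\ref{basic}]
Suppose that $M$ is graphic. Geelen and Guenin~\cite{GG} proved that a signed graph with no $\Of$ minor is cycling, so we are done.

Suppose that $M$ is the cographic matroid of a connected graph $G$. Then the odd cycles are the $T$-cuts, where $T$ is the set of odd-degree vertices of $\Sigma$, and the signatures are the $T$-joins. Weights are Eulerian precisely when every circuit of $G$ has even weight. Seymour~\cite{Seymour81b} proved that in this case the maximum size of a packing of $T$-cuts equals the minimum weight of a $T$-join.

Now let $M$ be one of $F_7,F_7^*,R_{10}$. We first show that $(M,\Sigma)$ is ideal. Otherwise it has a minimally non-ideal minor $K$ with $n\le10$ elements. By lemma~\ref{mni}(1), if $r,s\ge4$ then $n=rs-d\ge13$. So $r=3$ or $s=3$. Abdi and Guenin~\cite{AGtriangle} proved that $\Lf$ and $\Of$ are the only minimally non-ideal binary clutters with a member of size three. Applying this to $K$ or to its blocker shows that $K$ is one of $\Lf,\Of,b(\Of)$, a contradiction.

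It remains to verify the hypothesis of lemma~\ref{three}. Circuits of $F_7$ and $F_7^*$ have at most four elements, and odd circuits meet signatures with odd parity, so these two cases are immediate.

The matroid $R_{10}$ has rank five, its circuits have four or six elements, and the complement of a six-element circuit is a circuit. Suppose that an odd circuit $C$ meets a minimal signature $S$ in at least five elements, so that $|C|=6$. By minimality $S$ contains no non-empty cocycle, so $E-S$ is spanning. Hence $|S|=5$, $S\subseteq C$, and $E-S$ is a basis. But $E-S$ contains the circuit $E-C$, a contradiction.
\end{proof}

\end{document}
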